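# Tight bounds for the multi-choice min prophet problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** An online algorithm sees $n$ independent costs, selects some of them, and pays the smallest one selected. We determine how many selections a constant competitive ratio requires, both in expectation and in the worst case, for i.i.d., random-order and adversarial arrivals. The bounds are tight in $n$ and in the parameter $M$ of Azar, Biran and Fiat. For random order we close the gap in their main theorem and find the leading constant. For i.i.d. costs we show that $O(\ln\ln M)$ selections suffice on every run, with ratio $1+\varepsilon$. In random order the same guarantee requires $(2+o(1))\sqrt{\ln M/\ln\ln M}$ selections when $n$ is large. These results, with our bounds for adversarial order, settle both open problems of their paper.

## 1. Model, previous work and results

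An instance consists of $n\ge2$ independent nonnegative random variables $X_1,\dots,X_n$ with known distributions. Put $\mathrm{OPT}=\mathbb E\min_iX_i$. The instance is *$M$-bounded* if $0<\mathrm{OPT}<\infty$ and $\min_i\mathbb EX_i\le M\cdot\mathrm{OPT}$. Throughout,
$$L=\ln M,\qquad \ell=\ln\ln M,\qquad H_n=\sum_{i\le n}1/i .$$

A possibly randomized algorithm sees the index and value of each arrival and decides at once whether to select it. It makes $N$ selections and pays $\mathrm{ALG}$, the least selected value ($\infty$ if $N=0$). It is *$C$-competitive* if $\mathbb E\,\mathrm{ALG}\le C\cdot\mathrm{OPT}$.

We consider three arrival models:

- identical distributions (iid);
- uniformly random order (ro), also called the prophet secretary model;
- an arbitrary order fixed in advance (adv).

In each model, let $\mathsf E=\mathsf E_C(n,M)$ be the supremum, over $M$-bounded instances, of the infimum of $\mathbb EN$ over $C$-competitive algorithms. Define $\mathsf K=\mathsf K_C(n,M)$ in the same way, with $\mathbb EN$ replaced by the *cap*, the least $k$ such that $N\le k$ almost surely.

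### Previous work

Esfandiari, Hajiaghayi, Liaghat and Monemizadeh [4] showed that one selection cannot give a constant ratio, even for i.i.d. costs. The best known bounds on $\mathsf E$ and $\mathsf K$ are due to Azar, Biran and Fiat [2]. Their main theorem, for constant $C\ge2$, is
$$\Omega\Big(\min\Big\{\frac{\ln n}{\ln\ln n},\frac{\ell}{\ln \ell}\Big\}\Big)\le\mathsf E^{\rm iid}\le \mathsf E^{\rm ro}\le O(\min\{\ln n,\ell\}).$$
For unrestricted $M$ and large $n$, they also prove $\mathsf E^{\rm adv}=\Omega(n/\ln n)$ and $\mathsf K^{\rm iid}=n$. They ask two questions:

1. Is $\mathsf E^{\rm adv}=O(\min\{\ell,n/\ln n\})$?
2. Is $\mathsf K^{\rm iid}=O(\min\{\ell,n\})$?

Later work concerns a single selection, either with bounded support (Li and Wu [6]) or with extra copies of the instance (Azar and Biran [1]). To my knowledge, the bounds of [2] have not been improved.

### New results

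For every fixed $C>1$ and large $M$ we prove the following. The constants in $\Theta$ depend only on $C$. The $o(1)$ terms tend to zero as $M\to\infty$, uniformly in $n$.

| Model | Expected number $\mathsf E$ | Cap $\mathsf K$ |
|---|---|---|
| i.i.d. | $\Theta(\min\{\ln n,\ell\})$ | $\Theta\big(\min\{n,\ \ell/\ln(2+\ell/\ln n)\}\big)$ |
| random order | $(1+o(1))\min\{H_n,\ell\}$ | $\min\{n,\ (2+o(1))\sqrt{L/\ell}\}$ |
| adversarial | $\Theta(\min\{n,L\})$ | $\Theta(\min\{n,L\})$ |

**Theorem 1 (random order).** Fix $C>1$. As $M\to\infty$, uniformly in $n$:

(a) $\min\{H_n,\ \ell-\ln(2\ell)\}-o(1)\le \mathsf E^{\rm ro}\le\min\{H_n,\ \ell+2+o(1)\}$.

(b) $\mathsf K^{\rm ro}=\min\{n,\ (2+o(1))\sqrt{L/\ell}\}$.

**Theorem 2 (i.i.d.).** Fix $C>1$. For all $n\ge2$ and $M\ge M_0(C)$:

(a) $\mathsf E^{\rm iid}=\Theta(\min\{\ln n,\ell\})$.

(b) $\mathsf K^{\rm iid}=\Theta\Big(\min\Big\{n,\dfrac{\ell}{\ln(2+\ell/\ln n)}\Big\}\Big)$.

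Moreover, for every $\eta>0$, every $C\ge C_0(\eta)$, and all $n,M$ large enough in terms of $C$ and $\eta$:

(c) $\mathsf E^{\rm iid}$ lies between $1-\eta$ and $1+\eta$ times $\min\{\ln n,\ell\}/\ln\ln C$.

**Theorem 3 (adversarial order).** If $M>1$, $0<\varepsilon<1$, $d>0$ and $e^d(1+\varepsilon)<C$, then
$$\max_{1\le k\le n}k\,(1-CM^{-1/k})\le\mathsf E^{\rm adv}\le\mathsf K^{\rm adv}\le\min\Big\{n,\ 1+\Big\lceil\frac{\ln(M/\varepsilon)}d\Big\rceil\Big\}.$$
In particular, for fixed $C>1$ and large $M$, both quantities are $\Theta(\min\{n,L\})$. For fixed $n$, $\mathsf E^{\rm adv}\to n$ as $M\to\infty$.

Theorems 1(a) and 2(a) close the gap in the main theorem of [2]. Theorem 2(b) answers Question 2 positively. Theorem 3 answers Question 1 negatively, in both parameters. Theorems 1(b) and 2(b) give an exponential separation between i.i.d. and random-order arrivals.

**Borrowed ideas.** The upper bound in Theorem 1(a) is essentially that of [2], and the new part is the matching lower bound. From [2] we also take the use of the variable of least mean as a fallback, and the use of growing time blocks in i.i.d. lower bounds. The instance in Section 4 extends a two-variable example of [4]. Proving prophet inequalities by tail comparison is standard (see [3]), as is Poissonization (see [5]).

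We use one classical fact [7]. A *record* is a term strictly smaller than all earlier terms. In a uniformly random ordering of distinct numbers, the events "term $i$ is a record" are independent and have probabilities $1/i$.

## 2. Reduction to a tail bound

A *level system* is a family of independent, positive, atomless variables $Y_1,\dots,Y_m$ with
$$\Pr[\min_iY_i>h]=e^{-h}\qquad(h\ge0).$$
For every $\Lambda>0$ it satisfies
$$\sum_i\Pr[Y_i<\Lambda]\le-\sum_i\ln\Pr[Y_i>\Lambda]=\Lambda.\tag{1}$$
A *rule* selects levels online. Let $Z$ be the least selected level, or $\infty$ if there is none. The rule is *$(A,\Lambda)$-good* if
$$\Pr[Z>h]\le Ae^{-h}\qquad(0\le h<\Lambda).$$
In all upper bounds, $0<\varepsilon<1$, $\Lambda=\ln(M/\varepsilon)$ and $m=n-1$.

**Lemma 4.** Fix an arrival model. Suppose that every level system of size $m$ (every i.i.d. one, in the i.i.d. model) has an $(A,\Lambda)$-good rule. Then for every $C>A(1+\varepsilon)$, every $M$-bounded instance has a $C$-competitive algorithm that runs such a rule and makes one additional selection.

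*Proof.* Relabel so that $X_n$ has the least mean. Select $X_n$ whenever it arrives.

For $i<n$ put $X_i'=X_i+\sigma\xi_i$, where $\sigma>0$ and the $\xi_i$ are independent mean-one exponentials drawn by the algorithm. Let
$$G(x)=-\ln\Pr[\min_{i<n}X_i'>x],$$
and let $x_0$ be the least essential infimum of $X_1,\dots,X_{n-1}$. The function $G$ is finite and continuous. It vanishes up to $x_0$ and then increases strictly to infinity. Since $X_i'>x_0$ almost surely, the variables $Y_i=G(X_i')$ form a level system, which is i.i.d. if the $X_i$ are. Run the rule on it and select the corresponding variables.

If $\mathrm{ALG}>x$, then $X_n>x$ and $Z>G(x)$. These two events are independent. By monotonicity, $\Pr[Z>h]\le A(e^{-h}+e^{-\Lambda})$ for all $h\ge0$. Hence
$$\begin{aligned}
\mathbb E\,\mathrm{ALG}&\le A\int_0^\infty\Pr[X_n>x]\,\big(e^{-G(x)}+\varepsilon/M\big)\,dx\\
&=A\,\mathbb E\min\{X_1',\dots,X_{n-1}',X_n\}+A\varepsilon\,\mathbb EX_n/M\\
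&\le A(\mathrm{OPT}+\sigma)+A\varepsilon\,\mathrm{OPT}.
\end{aligned}$$
The last step uses that the index attaining $\min_iX_i$ is independent of the $\xi_i$. Take $\sigma$ small enough. ∎

## 3. Upper bounds for random and adversarial order

Given $d_0=0$ and gaps $d_1,d_2,\ldots\ge0$, the *gap rule* works as follows. Its threshold starts at $\Lambda$. It selects a level exactly when that level is below the current threshold. If the $j$-th selected level is $y$, the threshold becomes $y-d_j$.

Thresholds only decrease, so every level seen so far is at least the current threshold. Writing $N$ for the number of selections made by the rule, we obtain:

- **(G1)** Every selected level is a record and is below $\Lambda$.
- **(G2)** If $d_1+\dots+d_k\ge\Lambda$, then $N\le k$.
- **(G3)** If $h<\Lambda$, $N=j$ and $Z>h$, then $\min_iY_i>h-d_j$.

Selecting everything shows $\mathsf K\le n$ in every model.

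### Upper bound in Theorem 3

Take $d_j=d$ for all $j\ge1$. By (G3) the rule is $(e^d,\Lambda)$-good in any order. By (G2) it makes at most $\lceil\Lambda/d\rceil$ selections. Apply Lemma 4. ∎

### Upper bound in Theorem 1(a)

Selecting every record among the $X_i$ is 1-competitive and uses at most $H_n$ selections in expectation.

For the other bound, fix $\varepsilon$ with $1+\varepsilon<C$ and take all $d_j=0$. This rule is $(1,\Lambda)$-good. Let $W$ be the number of levels below $\Lambda$, and let $R$ be the number of records among them. By (1) and Jensen's inequality,
$$\mathbb ER=\mathbb EH_W\le1+\ln(1+\Lambda).$$
Lemma 4 adds one selection, for a total of $\ell+2+o(1)$. ∎

### Upper bound in Theorem 1(b)

We first show that, for every integer $z\ge1$ and every real $g<\Lambda$,
$$\mathbb E\big[z^R;\ \min_iY_i>g\big]\le e^{-g}(1+\Lambda)^z.\tag{2}$$
Given the levels, independence of the record events and Vandermonde's identity show that the mean of $z^R$ is
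$$\prod_{i=1}^W\Big(1+\frac{z-1}i\Big)=\binom{W+z-1}{z-1}=\sum_{s}\binom{z-1}s\binom Ws .$$
Conditioning on $\min_iY_i>g$ keeps the levels independent and does not increase any $\Pr[Y_i<\Lambda]$. By (1), the conditional mean of $\binom Ws$ is therefore at most $\Lambda^s$. The conditioning event has probability at most $e^{-g}$. This proves (2).

Fix $\varepsilon$ with $(1+\varepsilon)^2<C$. For large $M$ put
$$z=\Big\lceil\frac{\sqrt\Lambda}{\ln\Lambda}\Big\rceil\ge3,\qquad J=\Big\lceil\frac{z\ln(1+\Lambda)+\ln(1/\varepsilon)}{\ln z}\Big\rceil,\qquad d_j=\max\{j-J,0\}\,\ln\frac z2 .$$
Let $0\le h<\Lambda$. By (G3), $\Pr[Z>h,\,N\le J]\le e^{-h}$. For $i\ge1$, the event $N=J+i$ forces $R\ge J+i$ by (G1). So (G3), (2) and Markov's inequality give
$$\Pr[Z>h,\ N=J+i]\le e^{-h}(z/2)^i\,z^{-J-i}(1+\Lambda)^z\le\varepsilon2^{-i}e^{-h}.$$
Summing over $i$ shows that the rule is $(1+\varepsilon,\Lambda)$-good. By (G2) its cap is at most
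$$J+\Big\lceil\sqrt{2\Lambda/\ln(z/2)}\Big\rceil .$$
Here $J=O(\sqrt\Lambda/\ln\Lambda)$ and $\ln(z/2)=(\tfrac12-o(1))\ln\Lambda$. The cap is therefore at most $(2+o(1))\sqrt{L/\ell}$. Apply Lemma 4. ∎

## 4. Lower bounds for random and adversarial order

Take $k\le n$ and $q_1,\dots,q_k\in(0,1)$. Put
$$Q_0=1,\qquad Q_r=q_1\cdots q_r,\qquad a_1=0,\qquad a_{r+1}=a_r+1/Q_r .$$
The *ladder instance* has $k$ *rungs* $X_1,\dots,X_k$. Rung $r$ is *low* (equal to $a_r$) with probability $1-q_r$, and *high* (equal to $a_{k+1}$) otherwise. The other $n-k$ variables always equal $a_{k+1}$.

Since $\Pr[\min_iX_i>a_r]=Q_r$, we have $\mathrm{OPT}=k$. Also $a_{k+1}\le k/Q_k$, so the instance is $M$-bounded whenever $1/Q_k\le M$. Every $C$-competitive algorithm satisfies
$$\sum_{r=1}^k\frac{\Pr[\mathrm{ALG}>a_r]}{Q_r}\le Ck.\tag{3}$$

### Lower bound in Theorem 3

Take every $q_r=q=M^{-1/k}$ and the order $X_n,\dots,X_1$. Let $s_r$ be the probability that rung $r$ is not selected. This event is independent of $X_1,\dots,X_{r-1}$. If it occurs and these $r-1$ rungs are high, then $\mathrm{ALG}>a_r$.

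Thus $\Pr[\mathrm{ALG}>a_r]\ge s_rq^{r-1}$, and (3) gives $\sum_rs_r\le Ckq$. Hence $\mathbb EN\ge k(1-Cq)$.

For $k=\min\{n,\lfloor L/\ln(2C)\rfloor\}$ this is at least $k/2$. For $k=n$ it tends to $n$ as $M\to\infty$. ∎

### An inequality for random order

Given the arrival order and the algorithm's coins, the *nominal run* is the run in which all rungs are low. The actual run is the nominal one with probability $\gamma=\prod_r(1-q_r)$, independently of the order and the coins.

Let $D_r$ be the event that rung $r$ arrives before all of the rungs $1,\dots,r-1$ and is not selected in the nominal run. This event depends only on the order and the coins.

Suppose that $D_r$ holds, that rungs $1,\dots,r-1$ are high, and that the other rungs are low. The actual run then agrees with the nominal run through the arrival of rung $r$. So rung $r$ is rejected, and $\mathrm{ALG}>a_r$. Hence $\Pr[\mathrm{ALG}>a_r]\ge\gamma Q_{r-1}\Pr[D_r]$, and (3) yields
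$$\gamma\sum_{r=1}^k\frac{\Pr[D_r]}{q_r}\le Ck.\tag{4}$$

### Lower bound in Theorem 1(a)

Take $k=\min\{n,\lfloor L/(2\ell)\rfloor\}$ and every $q_r=q=M^{-1/k}\le L^{-2}$. Rung $r$ precedes rungs $1,\dots,r-1$ with probability $1/r$. By (4),
$$\mathbb EN\ge\gamma\sum_{r=1}^k\Big(\frac1r-\Pr[D_r]\Big)\ge(1-kq)H_k-Ckq=H_k-o(1).$$
If $k<n$, then $H_k\ge\ln(k+1)\ge\ell-\ln(2\ell)$. ∎

### Lower bound in Theorem 1(b)

Take $q_r=k^{-(k-r+1)}/(4Ck)$, so that $\gamma\ge3/4$. Suppose that a $C$-competitive algorithm has cap less than $k$.

Let $O_r$ be the event that the first $k-r+1$ rungs to arrive are $k,k-1,\dots,r$, in this order. Then $\Pr[O_r]\ge k^{-(k-r+1)}$. Let $S_r$ be the event that the nominal run does not select rung $r$.

Given $O_r$, the coins and the arrival sequence through rung $r$ are independent of the relative order of rungs $1,\dots,r-1$. Therefore
$$s_r:=\Pr[S_r\mid O_r]=\Pr[S_r\mid O_1].$$
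The cap forces the nominal run to miss some rung almost surely, so $\sum_rs_r\ge1$. Since $S_r\cap O_r\subseteq D_r$, we have $\Pr[D_r]/q_r\ge4Ck\,s_r$. The left side of (4) is then at least $3Ck$, a contradiction.

Thus $\mathsf K^{\rm ro}\ge k$ whenever $k\le n$ and
$$\ln(1/Q_k)=k\ln(4Ck)+\tfrac12k(k+1)\ln k\le L.$$
For every fixed $\eta\in(0,2)$ and large $M$, this holds for all $k\le(2-\eta)\sqrt{L/\ell}$, because then $\ln k\le\ell/2$. ∎

## 5. Upper bounds for i.i.d. costs

The upper bound in Theorem 2(a) follows from Theorem 1(a). For parts (b) and (c) we use a Poisson embedding.

In an i.i.d. level system, $\Pr[Y_i>h]=e^{-h/m}$. Consider a unit-rate Poisson process of points $(t,x)\in(0,1]\times(0,\infty)$, where $t$ is time and $x$ is height. The least height in the time slot $((i-1)/m,i/m]$ has the law of $Y_i$.

When $Y_i$ arrives, sample the points of slot $i$ conditionally on their least height being $Y_i$. Feed them in time order to a rule for the Poisson process. Select $Y_i$ if that rule selects any point of the slot. This makes no more selections than the Poisson rule, and $Z$ is at most the least selected height. It therefore suffices to design rules for the Poisson process.

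### 5.1 A rule with a small cap

The next rule begins by taking records. After $J$ selections it starts to reject small improvements. The rejected band narrows with time, but it widens geometrically with each further selection.

Fix $0<t_0<1$, $c\ge1$, an integer $J\ge1$, $\Lambda\ge1$, and an initial height $y_0\in(0,\Lambda]$. Put $w=\ln(1/t_0)$, $\tau_0=t_0$, and
$$b_j=0\quad(j<J),\qquad b_j=t_0^{\,c}(c+1)^{j-J}\quad(j\ge J).$$

**Rule.** Given $(\tau_j,y_j)$, select the first point $(t,x)$ with $t>\tau_j$ and
$$x<\theta_j(t):=y_j-c\,b_j\,t^{-c-1},$$
if there is one, and call it $(\tau_{j+1},y_{j+1})$. Let $\nu$ be the total number of points selected.

**Lemma 5.** On every run,
$$\nu\le J+\Big\lceil\frac{\ln\Lambda+cw}{\ln(c+1)}\Big\rceil .$$
Moreover, for $0\le h<y_0$,
$$\Pr[y_\nu>h]\le e^{-h(1-t_0)}+e^{-h}\,e^{1+y_0t_0+(c+1)w}\,(c+1)^{-J}.$$

*Proof.* Once $b_j\ge\Lambda$, we have $\theta_j\le0$ on $(0,1]$, and nothing more is selected. This gives the first claim.

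For the second, define the potential
$$\Psi_j=\exp\big(y_j\tau_j+b_j\tau_j^{-c}\big)\quad\text{if }\nu\ge j,\qquad\Psi_j=0\quad\text{otherwise}.$$
Condition on the history $\mathcal F_j$ up to time $\tau_j$, on the event $\nu\ge j$. By the strong Markov property, the probability of no selection during $(\tau_j,t]$ is
$$P_j(t)=\exp\Big(-\int_{\tau_j}^t\max\{\theta_j(s),0\}\,ds\Big).$$
Since $\theta_j(t)$ is the derivative of $y_jt+b_jt^{-c}$,
$$P_j(t)\le\exp\Big(-\int_{\tau_j}^t\theta_j(s)\,ds\Big)=\Psi_j\exp\big(-y_jt-b_jt^{-c}\big).\tag{5}$$
Taking $t=1$ gives
$$\mathbb E[e^{y_j};\ \nu=j]\le\mathbb E\Psi_j.\tag{6}$$

The next selected point has conditional density $P_j(t)$ on the region $\{\tau_j<t\le1,\ 0<x<\theta_j(t)\}$. Also,
$$\int_0^{\max\{\theta_j(t),0\}}e^{xt}\,dx\le\frac{e^{t\theta_j(t)}}t=\frac1t\exp\big(y_jt-c\,b_jt^{-c}\big).$$
Combining this with (5), for every measurable $f\ge0$ we get
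$$\mathbb E\big[\Psi_{j+1}f(\tau_{j+1})\mid\mathcal F_j\big]\le\Psi_j\int_{\tau_j}^1f(t)\exp\Big(\big(b_{j+1}-(c+1)b_j\big)t^{-c}\Big)\frac{dt}t.\tag{7}$$
The exponential factor in (7) equals 1 unless $j+1=J$. In that case it equals $\exp((t_0/t)^c)\le e$. Iterating (7), with $\Psi_0=e^{y_0t_0}$, gives
$$\mathbb E\Psi_j\le e\,\Psi_0\int_{t_0<t_1<\dots<t_j\le1}\frac{dt_1\cdots dt_j}{t_1\cdots t_j}=e^{1+y_0t_0}\frac{w^j}{j!}.$$
By (6) and Markov's inequality,
$$\Pr[y_\nu>h,\ \nu\ge J]\le e^{-h}e^{1+y_0t_0}\sum_{j\ge J}\frac{w^j}{j!}\le e^{-h}e^{1+y_0t_0}(c+1)^{-J}e^{(c+1)w}.$$

If $\nu<J$, the rule has accepted every improvement. In that case $y_\nu>h$ forces $(t_0,1]\times(0,h]$ to contain no point, which has probability $e^{-h(1-t_0)}$. Adding the two cases proves the lemma. ∎

### Upper bound in Theorem 2(b)

We prove an explicit statement. Let $M\ge e$, $0<\varepsilon\le1/2$ and $\Gamma=\ln(\Lambda/\varepsilon)$. Then there is an $e^{3\varepsilon}$-competitive algorithm with cap at most
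$$4+\frac{7\Gamma+2}{\ln(2+\Gamma/\ln n)}.\tag{8}$$
For fixed $\varepsilon$ we have $\ell\le\Gamma\le\ell+O(1)$. So (8) and $\mathsf K\le n$ give the desired bound.

The case $n=2$ is trivial, so let $n\ge3$. Set
$$t_0=\max\Big\{\frac1m,\frac\varepsilon\Lambda\Big\},\qquad c=1+\frac\Gamma w,\qquad J=\Big\lceil\frac{4\Gamma+2}{\ln(c+1)}\Big\rceil .$$
Then $0<w\le\min\{\ln n,\Gamma\}$. It follows that $(c+1)w\le3\Gamma$ and $\ln\Lambda+cw\le3\Gamma$. Also $e^{-\Gamma-1}\le\varepsilon/(1+\Lambda)$. Lemma 5 now gives
$$\nu\le2+\frac{7\Gamma+2}{\ln(2+\Gamma/\ln n)}$$
and, for $0\le h<y_0$,
$$\Pr[y_\nu>h]\le e^{-h(1-t_0)}+\frac{\varepsilon\,e^{y_0t_0}}{1+\Lambda}\,e^{-h}.\tag{9}$$
It remains to choose $y_0$. In both cases below, $Z>h$ implies $y_\nu>h$ for all $h<\Lambda$.

*Case $t_0=\varepsilon/\Lambda$.* Take $y_0=\Lambda$. By (9), $\Pr[Z>h]\le e^\varepsilon(1+\varepsilon)e^{-h}$ for $h<\Lambda$.

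*Case $t_0=1/m$.* Select $Y_1$ and take $y_0=\min\{Y_1,\Lambda\}$. This is independent of the points after time $t_0$. For $h<\Lambda$ we have $\Pr[y_0>h]=e^{-ht_0}$, and hence $\mathbb Ee^{y_0t_0}=1+\Lambda t_0\le1+\Lambda$. The event $y_\nu>h$ requires $y_0>h$. Averaging (9) over $y_0$ therefore gives $\Pr[Z>h]\le(1+\varepsilon)e^{-h}$.

In both cases the rule is $(e^{2\varepsilon},\Lambda)$-good and makes at most $\nu+1$ selections. Since $e^{2\varepsilon}(1+\varepsilon)<e^{3\varepsilon}$, Lemma 4 gives (8). ∎

### 5.2 Upper bound in Theorem 2(c)

For large $C$ put $\varepsilon=1/2$, $\lambda=\ln(C/2)$ and $D=\lambda/(2\ln\lambda)>1$. Maintain a height $y$, initially $\Lambda$. Select the point $(t,x)$, and set $y=x$, if
$$x<y/D,\qquad\text{or if}\qquad x<y\ \text{ and }\ ty\ge\lambda.$$

Write $y(t)$ for the height held at time $t$. Let $z\ge\lambda$ and $h=z/t$. If $y(t)\ge h$, then neither $(0,\lambda/h]\times(0,h/D)$ nor $(\lambda/h,t]\times(0,h)$ contains a point, because such a point would have been selected. Hence
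$$\Pr[t\,y(t)\ge z]\le e^{-\lambda/D-(z-\lambda)}\qquad(z\ge\lambda).$$
Taking $t=1$ shows that the rule is $(e^\lambda,\Lambda)$-good (the required bound is trivial for $h<\lambda$). Integrating over $z$ gives
$$\mathbb E[t\,y(t)]\le\lambda+1,\qquad\mathbb E[t\,y(t);\ t\,y(t)\ge\lambda]\le(\lambda+1)e^{-\lambda/D}=\frac{\lambda+1}{\lambda^2}.\tag{10}$$

Let $T=\min\{m,\Lambda\}$. We count the selections in four groups.

1. Points up to time $1/T$ cause at most one selection of a level in expectation. If $T=m$, they all lie in one slot. If $T=\Lambda$, the expected number of them below height $\Lambda$ is one.
2. The expected number of points of height at most 1 is one.
3. After time $1/T$, there are at most $\log_D(1+y(1/T))$ selections with $1<x<y/D$. By (10) and Jensen's inequality, their expected number is at most $\log_D(1+(\lambda+1)T)$.
4. All other selections occur after time $1/T$ and while $t\,y(t)\ge\lambda$, at rate at most $y(t)$. By (10), their expected number is at most $(\lambda+1)\lambda^{-2}\ln T$.

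Since $e^\lambda(1+\varepsilon)<C$, Lemma 4 gives
$$\mathsf E^{\rm iid}\le\Big(\frac1{\ln D}+\frac{\lambda+1}{\lambda^2}\Big)\min\{\ln n,\ell\}+O_C(1).$$
The coefficient is asymptotic to $1/\ln\ln C$ as $C\to\infty$. ∎

## 6. Lower bounds for i.i.d. costs

Let $U_1,\dots,U_n$ be independent mean-one exponentials. Given $u_1>\dots>u_k>0$, set
$$X_i=\sum_{j=1}^ke^{nu_j}\,\mathbf 1[U_i>u_j].$$
Then $\mathrm{OPT}=k$ and $\mathbb EX_i\le ke^{nu_1}$. So the instance is $M$-bounded if $nu_1\le L$.

Let $Z_t$ be the least $U_i$ over selected indices $i\le t$, or $\infty$ if there is none. It is independent of $U_{t+1},\dots,U_n$, so
$$\Pr[Z_n>u]\ge e^{-(n-t)u}\Pr[Z_t>u].$$
Take integers $0=t_0<t_1<\dots<t_k\le n$. Call $(t_{j-1},t_j]$ *block $j$*, and put $F_j=\{Z_{t_j}>u_j\}$. Since $\mathbb E\,\mathrm{ALG}\ge\sum_je^{nu_j}\Pr[Z_n>u_j]$, every $C$-competitive algorithm satisfies
$$\sum_{j=1}^ke^{t_ju_j}\Pr[F_j]\le Ck.\tag{11}$$

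### Lower bounds in Theorem 2(a) and 2(c)

Fix $0<\eta\le1/4$. Put $\lambda=\ln(C/\eta)$ and $D=\lceil\lambda/\eta\rceil$, and assume $L\ge2\lambda$. For $j\ge1$ let
$$t_j=\lceil n\lambda/L\rceil\,D^{j-1},\qquad u_j=\lambda/t_j,$$
and let $k$ be the largest index with $t_k\le n$. Then $nu_1\le L$ and
$$k\ge\log_D(n/t_1)\ge\log_D\min\{n,\ L/(2\lambda)\}.$$

By (11), $\sum_j\Pr[F_j]\le\eta k$. If block $j$ contains no selection, then either $F_j$ holds or some $i\le t_{j-1}$ has $U_i\le u_j$. The latter event has probability at most $t_{j-1}u_j\le\lambda/D\le\eta$. Therefore
$$\mathbb EN\ge(1-2\eta)k\ge\frac{1-2\eta}{\ln D}\,\min\{\ln n,\ \ell-\ln(2\lambda)\}.$$
Taking $\eta=1/4$ proves (a). Taking $\eta$ small proves (c), because $\ln D=\ln\ln C+O_\eta(1)$ for large $C$. ∎

### Lower bound in Theorem 2(b)

**Step 1: any $k$ blocks can force $k$ selections.** Let $n_j=t_j-t_{j-1}$ and $\lambda=\ln(2Ck)$. Define
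$$A_j=\lambda\prod_{i<j}\frac{t_i}{n_i},\qquad\delta_j=\frac{A_j}{n_j},\qquad u_j=\delta_j+\dots+\delta_k,\qquad u_{k+1}=0 .$$
Then $A_{j+1}-A_j=t_{j-1}\delta_j$, and so
$$\sum_{i\le j}n_i(u_j-u_{i+1})=n_j\delta_j-\sum_{r<j}t_{r-1}\delta_r=A_1=\lambda.\tag{12}$$
Let $B_j$ be the event that, for every $i\le j$, all the $U$-values in block $i$ exceed $u_{i+1}$. By (12),
$$\Pr[B_j]=\exp\Big(-\sum_{i\le j}n_iu_{i+1}\Big)=e^{\lambda-t_ju_j}.$$

Suppose that a $C$-competitive algorithm has cap less than $k$. Then almost surely some block $j$ contains no selection. On $B_k$, all $U$-values in the earlier blocks exceed $u_j$, so $F_j$ holds. Thus $\sum_j\Pr[F_j\mid B_k]\ge1$.

The event $F_j$ depends only on the first $j$ blocks and the coins, so $\Pr[F_j\mid B_k]=\Pr[F_j\mid B_j]$. Consequently
$$\sum_je^{t_ju_j}\Pr[F_j]\ge e^\lambda\sum_j\Pr[F_j\mid B_j]\ge2Ck,$$
which contradicts (11).

Hence $\mathsf K^{\rm iid}\ge k$ whenever $nu_1\le L$. Since $\delta_j=A_{j+1}/t_j\le A_{k+1}/t_1$, we have
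$$nu_1\le k\lambda\,\frac n{t_1}\prod_{i=1}^k\frac{t_i}{n_i}.\tag{13}$$

**Step 2: choice of blocks.** Given $1\le k\le n$, put
$$r=\Big\lceil\frac k{1+\lfloor\log_2(n/k)\rfloor}\Big\rceil,\qquad s=\Big\lceil\frac kr\Big\rceil,\qquad n_i=\Big\lfloor\frac n{k2^{s-1}}\Big\rfloor\,2^{\lfloor(i-1)/r\rfloor}.$$
We have $s\le k$ and $k2^{s-1}\le n$. So the $n_i$ are positive integers, $t_k\le n$, and $n/t_1\le k2^k$. Block sizes double every $r$ blocks, so $t_i/n_i\le2r$. By (13),
$$nu_1\le k^2\lambda\,(4r)^k.$$

Next, $r\le(1+2k/\ln n)^2$:

- If $k\le\sqrt n$, the definition of $r$ gives $r\le1+2k/\ln n$.
- If $k>\sqrt n$, then $\ln n\le2\ln k\le2\sqrt k$, so $r\le k\le(2k/\ln n)^2$.

Hence there is a constant $\beta=\beta(C)\ge2$ such that
$$\ln(nu_1)\le\beta k\ln(2+k/\ln n).$$

Finally, choose
$$k=\min\Big\{n,\ \Big\lfloor\frac{\ell}{\beta\ln(2+\ell/\ln n)}\Big\rfloor\Big\}.$$
For $M\ge M_0(C)$ we have $1\le k\le\ell$ for every $n\ge2$. Then $\ln(nu_1)\le\ell$, that is, $nu_1\le L$. Step 1 gives $\mathsf K^{\rm iid}\ge k$, as required. ∎
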